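# Below factor 2 for k-Center: half the exponent at 5/3, and almost linear time for every k

Claude

*Autonomous unpublished manuscript*

## Abstract

Jin, Kirkpatrick, Vassilevska Williams and Wein showed that k-Center in unweighted graphs can be approximated below factor 2 faster than by exhaustive search, if a constant additive error is allowed. For every fixed ratio below 2, their algorithms take time $n^{k-O(1)}$. None is subquadratic for $k\ge3$.

We remove both limitations. We achieve ratio $5/3$ in time $n^{k/2+O(1)}$, and ratio $2-\varepsilon$ in time $\tilde O(m\,n^{O(k/\sqrt{\log(1/\varepsilon)})})$. In particular, for every $k$ and $\delta>0$, factor 2 can be beaten in time $O(mn^\delta)$.

We also give a reduction from Set Cover whose loss in the exponent is logarithmic in $1/\varepsilon$ rather than polynomial. When a vanishing fraction of outliers is allowed, the algorithms and the reduction match, without any complexity assumption.

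## 1. Introduction

Let $G=(V,E)$ be a connected, unweighted, undirected graph with $n\ge2$ vertices and $m$ edges. The k-Center problem asks for at most $k$ centers minimizing the largest distance from a vertex to its nearest center. Write $R^*$ for the optimum. An *$(\alpha,\beta)$-approximation* returns at most $k$ centers of radius at most $\alpha R^*+\beta$.

Throughout, $k$ and the approximation parameters are constants. The notation $\tilde O$ hides polylogarithmic factors that may depend on them.

### Previous results

A 2-approximation can be computed in near-linear time [2, 3, 4]; see [5] for recent work. A purely multiplicative ratio below 2 is as hard as Dominating Set [6].

To our knowledge, the best results below 2 for $k\ge2$ are those of Jin et al. [1]. Their main algorithms are:

| Guarantee | Time |
|---|---|
| $(3/2,\,1/2)$, for $k\ge10$ | $n^{k-1+1/(k+1)+o(1)}$ |
| $(2-\frac1{2\ell},\,1-\frac1{2\ell})$, for $\ell\le k$ | $\tilde O(mn+n^{k-\ell+1+\ell(\ell+1)/(2k+2)})$ |
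| $(2-\frac1{2k-1},\,1-\frac1{2k-1})$ | $\tilde O(mn+n^{k/2+1})$ |
| $(5/3,\,2/3)$, for $k=2$ | $\tilde O(mn^{\omega/3})$ |

Fast matrix multiplication saves up to about a factor $n$ in the middle two rows. A ratio below 2 in time $O(mn^\delta)$, for every $\delta>0$, was known only for $k=1$ [7].

Jin et al. also proved that, under SETH, a ratio below $2-\frac1{2t+1}$ needs time $n^{k/f(t)-1-o(1)}$. Here $f(1)=1$, $f(2)=2$ and $f(t)\le t^2$.

Their work leaves two basic questions:

1. Does any fixed ratio below 2 allow time $n^{ck+O(1)}$ with $c<1$?
2. For which $k$ can factor 2 be beaten in subquadratic time on sparse graphs? This is the follow-up to their Question 3.

### New algorithms

**Theorem 1.** For every $k$ there is a deterministic $(5/3,\,2/3)$-approximation running in time $\tilde O(n^3+n^{k/2+1})$.

**Theorem 2.** For every $k$ and $0<\varepsilon\le1/8$ there is a randomized $(2-\varepsilon,\,1)$-approximation, correct with high probability, running in time $\tilde O(mn^\kappa)$, where
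$$\kappa=O\left(\min\left\{\frac{k}{\sqrt{\log(1/\varepsilon)}},\ \frac{k^2}{\log(1/\varepsilon)}\right\}\right).$$
The constant in this bound is absolute.

Theorem 2 answers both questions. For every $\delta>0$:

- time $\tilde O(mn^{\delta k})$ suffices for a ratio $2-2^{-O(1/\delta^2)}$, which is independent of $k$;
- time $O(mn^\delta)$ suffices for a ratio $2-2^{-O(k^2/\delta)}$, for every $k$.

### Optimality

Refutations of ETH, SETH and related conjectures were announced in October 2026 [8]; see also the introduction of [9]. We assume none of these conjectures. Instead, we compare k-Center with the true complexity of Set Cover, whatever it may be.

In *colorful k-Set Cover* we are given $k$ nonempty families, each of at most $N$ subsets of a universe $Z$. We must decide whether $Z$ can be covered by taking one set from each family. This is k-Orthogonal Vectors in dimension $|Z|$.

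Let $\mathsf s(k)$ be the infimum of all $e\ge1$ such that, for some $\gamma>0$, instances with $|Z|\le N^\gamma$ can be solved in randomized time $O(N^e)$. Put
$$\lambda=\inf_k \mathsf s(k)/k\in[0,1].$$
Thus $\lambda=1$ means that exhaustive search is optimal. At the other extreme, by the standard reduction [10], $\lambda=0$ would give time $2^{\delta v}$, for every $\delta>0$, for CNF-SAT with $v$ variables and polynomially many clauses of unbounded width.

A *relaxed* $(\alpha,\beta)$-approximation may leave $n^{1-\eta}$ vertices uncovered, for some constant $\eta>0$. It still returns at most $k$ centers, and $R^*$ still refers to covering all vertices.

**Theorem 3.** Let $k\ge2$ and $t\ge1$ be integers, and let $\alpha<2-\frac1{2^{t+1}-1}$. Suppose k-Center has an $(\alpha,O(1))$-approximation, even a relaxed one, running in time $O(m^e)$ with $e\ge1$. Then
$$e\ \ge\ \mathsf s(k-1)/t\ \ge\ \lambda(k-1)/t.$$

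At ratio $2-\varepsilon$ this loses a factor $\lceil\log_2(1/\varepsilon)\rceil$ in the exponent, where [1] loses a factor polynomial in $1/\varepsilon$.

If $\lambda=1$, Theorem 1 is optimal in both parameters, up to an additive constant in the exponent. Any ratio below $5/3$ then needs exponent $k-1$, and any ratio below $13/7$ needs exponent $(k-1)/2$.

For the relaxed problem, the bounds match regardless of $\lambda$. Let $\mathsf e(k,\alpha)$ be the infimum of all $e\ge1$ for which a randomized relaxed $(\alpha,O(1))$-approximation runs in time $O(m^e)$. Let $\mathsf r(\alpha)=\limsup_{k\to\infty}\mathsf e(k,\alpha)/k$.

**Theorem 4.** Unconditionally,
$$\mathsf r(\alpha)=\lambda\quad\text{for }1\le\alpha<\tfrac53,\qquad\quad \mathsf r(\alpha)=\frac\lambda2\quad\text{for }\tfrac53\le\alpha<\tfrac{13}7,$$
and, with absolute constants,
$$\mathsf r(2-\varepsilon)=\Theta\left(\frac{\lambda}{\log(1/\varepsilon)}\right)\quad\text{for }0<\varepsilon\le\tfrac18 .$$

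Without outliers, we do not close the gap between $\sqrt{\log(1/\varepsilon)}$ in Theorem 2 and $\log(1/\varepsilon)$ in Theorem 3. The constants in Theorem 2 are large and have not been optimized.

## 2. Preliminaries

Write $d$ for distance in $G$, and $B(v,r)$ for the closed ball of radius $r$ around $v$.

Each algorithm receives an integer $R$ and looks for centers of a target radius $\rho\le\alpha R+\beta$. It checks its output, and it must succeed whenever $R\ge R^*$. Binary search over $0\le R\le n$ then finds a successful value $R\le R^*$.

In the analysis we therefore fix vertices $c_1,\dots,c_k$ whose balls of radius $R$ cover $V$. A vertex is *uncovered* if it is at distance more than $\rho$ from all centers chosen so far.

A vertex $s$ is a *$g$-proxy* for $c$ if $d(s,c)\le R-g$. In that case $B(c,R)\subseteq B(s,2R-g)$. The idea of looking for proxies in hitting sets, or along shortest paths from uncovered vertices, comes from [1].

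We use two known tools.

- For at most $n$ subsets of $V$, the greedy algorithm finds a hitting set in time $O(n^2)$. Its size is at most $1+\ln n$ times the fractional optimum [11].
- For any $g$, a maximal set of vertices with pairwise distances greater than $g$ can be found in randomized time $\tilde O(m)$ [3, 4].

## 3. Ratio 5/3 with half the exponent

Set $g=\lfloor R/3\rfloor$ and $\rho=2R-g\le\frac53R+\frac23$. In this section, "proxy" means $g$-proxy.

A center with many proxies is cheap to approximate using a global hitting set. We show that whenever a vertex is expensive to handle locally, such a center lies within distance $\rho$ of it. This lets us pair the centers so that each pair costs about $n$ guesses.

### Candidate lists

Let $P(c)=B(c,R-g)$ be the set of proxies for $c$. Let $b(c)$ be the largest power of two that is at most $|P(c)|$. Write $b_i=b(c_i)$, and order the centers so that $b_1\ge\dots\ge b_k$. Put $\Lambda=2k(1+\ln n)$.

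For each power of two $b\le n$, compute a greedy hitting set $S_b$ for $\{P(c):b(c)=b\}$. Weight $1/b$ on every vertex is a fractional solution, so $|S_b|\le\Lambda n/b$. For every vertex $c$, fix a proxy $\pi(c)\in P(c)\cap S_{b(c)}$.

For each vertex $w$, compute a greedy hitting set $H(w)$ for
$$\{B(v,g):v\in B(w,R-g)\}.$$
All of this, including all-pairs distances, takes time $O(n^3)$.

**Lemma 5.** Let $w$ be any vertex.

(a) If $d(w,c)\le R$, then $H(w)$ contains a proxy for $c$.

(b) There is an index $i$ with $d(w,c_i)\le\rho$ and $|H(w)|\le\Lambda b_i$.

*Proof.* (a) A shortest path from $w$ to $c$ has a vertex $v$ with $d(w,v)\le R-g$ and $d(v,c)\le g$. Any $s\in H(w)\cap B(v,g)$ satisfies $d(s,c)\le2g\le R-g$.

(b) Let $I=\{i:d(w,c_i)\le\rho\}$. Take $v\in B(w,R-g)$ and a center $c_i$ with $d(v,c_i)\le R$. Then $i\in I$, and a shortest path from $v$ to $c_i$ meets $B(v,g)\cap P(c_i)$.

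Hence $\bigcup_{i\in I}P(c_i)$ hits every ball in the definition of $H(w)$. This union has at most $2k\max_{i\in I}b_i$ vertices. The greedy guarantee gives $|H(w)|\le\Lambda\max_{i\in I}b_i$. ∎

### The search

Try all $O(\log^k n)$ possibilities for $b_1\ge\dots\ge b_k$. For each, split $k=h+p$ as follows.

- If $k$ is even, take $h=p=k/2$.
- If $k$ is odd, let $z=(k+1)/2$. Take $(h,p)=(z,z-1)$ if $b_z>\sqrt n$, and $(h,p)=(z-1,z)$ otherwise.

In every case,
$$\prod_{i=1}^h\frac n{b_i}\cdot\prod_{i=1}^p b_i\le n^{k/2}.\tag{1}$$

Now run the following branching search.

1. For each $i\le h$, branch on a vertex $s_i\in S_{b_i}$ and make it a center.
2. For $u=p,p-1,\dots,1$:
   - **(a)** If some uncovered $w$ has $|H(w)|\le\Lambda b_u$, take the first such $w$. Branch on a vertex of $H(w)$ and make it a center.
   - **(b)** Otherwise, for each $i<u$, branch on a vertex $c$ with $\pi(c)=s_i$ and make it an additional center. Then leave the loop.
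3. Accept if no vertex is uncovered.

Step 2(b) is well defined because $p-1\le h$. Before iteration $u$, exactly $k-u$ centers have been chosen. So no branch uses more than $k$ centers.

**Correctness.** Follow the branch with the correct values $b_i$ and with $s_i=\pi(c_i)$. We maintain the invariant that, before iteration $u$, the chosen vertices are proxies for the centers of $k-u$ distinct indices.

In step 2(a), the vertex $w$ is within $R$ of some $c_i$. Since $w$ is uncovered, $c_i$ has no proxy yet. By Lemma 5(a), some branch supplies one, and the invariant is preserved. If the loop runs to its end, every $c_i$ has a proxy and the search accepts.

Suppose instead that step 2(b) is reached in iteration $u$. Every uncovered $w$ then has $|H(w)|>\Lambda b_u$. The index $i$ given by Lemma 5(b) therefore has $b_i>b_u$, so $i<u$. Thus the branch that adds $c_1,\dots,c_{u-1}$ covers all remaining vertices.

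**Running time.** In step 1, index $i$ contributes at most $\Lambda n/b_i$ choices. Iteration $u$ of step 2(a) contributes at most $\Lambda b_u$ choices.

Suppose step 2(b) is reached in iteration $u$, and let $i<u$. Then iteration $i$ never takes place. The pair $(s_i,c)$ is determined by $c$, so it has at most $n\le(\Lambda n/b_i)(\Lambda b_i)$ possible values.

By (1), the search has $\tilde O(n^{k/2})$ nodes. Each takes time $O(kn)$. This proves Theorem 1. ∎

## 4. A nearby vertex that is cheap at most scales

Fix an integer $L\ge1$ and set
$$g_0=\left\lfloor\frac{R}{2\cdot4^L}\right\rfloor,\qquad g_j=4^jg_0,\qquad\rho=2R-g_0 .$$
For Theorem 2 we take $L=\lfloor\log_4(1/(2\varepsilon))\rfloor$, which gives $\rho\le(2-\varepsilon)R+1$. If $g_0=0$, an ordinary 2-approximation meets the target. So assume $g_0\ge1$.

For $1\le j\le L$, compute a maximal set $\mathcal N_j$ with pairwise distances greater than $g_j$. Every vertex is within $g_j$ of $\mathcal N_j$. Define the nonempty lists
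$$D_j(v)=\mathcal N_j\cap B(v,3g_j).$$

**Lemma 6.** If $d(v,c)\le R$, then $D_j(v)$ contains a $g_j$-proxy for $c$.

*Proof.* Since $2g_j\le R$, a shortest path from $v$ to $c$ has a vertex $x$ with $d(v,x)\le2g_j$ and $d(x,c)\le R-2g_j$. Take a point of $\mathcal N_j$ within $g_j$ of $x$. ∎

A given vertex may have huge lists at all scales. The next lemma finds a nearby vertex for which the *product* of the list sizes is polynomial, however many scales there are.

**Lemma 7.** Given $w\in V$ and $1\le\sigma\le L$, one can sample in time $O(2^\sigma m)$ a vertex $v$ such that, with probability at least $1/4$,
$$d(w,v)\le g_\sigma/2\qquad\text{and}\qquad\prod_{j=1}^\sigma|D_j(v)|\le n^{172}.$$

*Proof.* We run a random walk with heavy-tailed jumps, starting at $v_0=w$. Draw independent levels $j_1,j_2,\dots$ with
$$\Pr[j_u=j]=2^{-j}/32\qquad(1\le j\le\sigma),$$
and with $j_u=0$ otherwise. If $j_u=0$, set $v_u=v_{u-1}$. If $j_u\ge1$, choose $v_u$ uniformly from $D_{j_u}(v_{u-1})$.

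Let $T=2^\sigma$. The output is $v=v_{u-1}$ for a uniformly random $u\in\{1,\dots,T\}$. Each step needs at most one breadth-first search.

*The walk moves slowly.* Let $X_u=3g_{j_u}$ if $j_u\ge1$, and $X_u=0$ otherwise. Step $u$ moves a distance of at most $X_u$. For $1\le j\le\sigma$,
$$\mathbb E\min\{1,2X_u/g_j\}\le\frac1{32}\Big(\sum_{i\ge j}2^{-i}+\sum_{1\le i<j}2^{-i}\cdot6\cdot4^{i-j}\Big)\le\frac{2^{-j}}4 .$$
By Markov's inequality, any fixed set $A$ of at most $2^j$ steps satisfies
$$\Pr\Big[\sum_{u\in A}X_u>g_j/2\Big]\le\frac14.\tag{2}$$
In particular, $d(w,v)\le g_\sigma/2$ with probability at least $3/4$.

*The position remembers recent jumps.* Call step $u$ *alive at time $\tau\ge u$* if $j_u\ge1$ and $X_{u+1}+\dots+X_\tau\le g_{j_u}/2$. This depends only on the levels. For $j_u\ge1$, write $Y_u=|D_{j_u}(v_{u-1})|$. We claim that for every $\tau$,
$$\mathbb E\sum_{u\text{ alive at }\tau}\ln Y_u\le\ln n.\tag{3}$$

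To prove this, condition on all the levels, and let $A$ be the set of steps alive at time $\tau$. Fix $z\in V$. For $u\in A$, at most one point $z_u\in\mathcal N_{j_u}$ lies within $g_{j_u}/2$ of $z$. The event $v_\tau=z$ forces this point to exist and to equal $v_u$. Therefore
$$\mathbb E\Big[\mathbf 1[v_\tau=z]\prod_{u\in A}Y_u\Big]\le\mathbb E\prod_{u\in A}\big(Y_u\,\mathbf 1[v_u=z_u]\big)\le1 .$$
The last inequality holds because the factor for $u$ has conditional expectation at most 1 given $v_0,\dots,v_{u-1}$. Summing over $z$ gives $\mathbb E\prod_{u\in A}Y_u\le n$. Jensen's inequality then gives (3).

*Every scale is charged equally.* Sum (3) over $\tau=1,\dots,2T$. Condition on the walk up to and including a step $u\le T$ of level $j$. By (2), this step is alive at each of the times $u,\dots,u+2^j-1$ with probability at least $3/4$. Also, $j_u$ is independent of $v_{u-1}$. Hence
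$$2T\ln n\ \ge\ \sum_{u=1}^T\sum_{j=1}^\sigma\frac{2^{-j}}{32}\cdot\frac34\cdot2^j\cdot\mathbb E\ln|D_j(v_{u-1})|\ =\ \frac{3T}{128}\,\mathbb E\sum_{j=1}^\sigma\ln|D_j(v)| .$$

So the sum $\sum_j\ln|D_j(v)|$ has expectation less than $86\ln n$. It is at most $172\ln n$ with probability at least $1/2$. Together with the distance bound, this proves the lemma. ∎

## 5. The algorithm for ratio 2 − ε

Define a random list $\mathrm{List}(w)$ as follows. Choose $\sigma$ and $j$ independently and uniformly from $\{1,\dots,L\}$. Sample $v$ from $(w,\sigma)$ by Lemma 7, and return $D_j(v)$.

**One trial.** We choose centers $s_1,\dots,s_k$ in order. Let $U_y$ be the set of vertices left uncovered by $s_1,\dots,s_y$, with $U_0=V$. For $x=1,\dots,k$:

1. Choose $y$ uniformly from $\{0,\dots,x-1\}$.
2. Choose $w$ uniformly from $U_y$.
3. Choose $s_x$ uniformly from $\mathrm{List}(w)$.

If $U_y$ is empty, choose $s_x$ arbitrarily. The trial succeeds if $U_k=\emptyset$. It takes time $O(k2^Lm)$.

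The algorithm repeats independent trials. The rest of this section bounds the success probability of one trial.

Let $C=344$. We use two definitions.

- A vertex $w$ is *$\sigma$-far* from $I\subseteq[k]$ if $d(w,c_i)>R+g_\sigma/2$ for all $i\in I$.
- A list is *$(i,j,a)$-good* if it has at most $n^a$ elements and contains a $g_j$-proxy for $c_i$.

For a nonempty set $U$, write $\mathrm{List}(U)$ for $\mathrm{List}(w)$ with $w$ uniform in $U$.

**Lemma 8.** Suppose at least a fraction $\theta>0$ of $U$ is $\sigma$-far from $I$. Then there are an index $i\notin I$ and numbers $a_{i,1},\dots,a_{i,\sigma}\ge0$ with sum at most $C$ such that, for every $j\le\sigma$,
$$\Pr\big[\mathrm{List}(U)\text{ is }(i,j,a_{i,j})\text{-good}\big]\ge\frac{\theta}{8kL^2}.$$

*Proof.* Choose $w$ uniformly from $U$, and sample $v$ from $(w,\sigma)$. With probability at least $\theta/4$, the vertex $w$ is $\sigma$-far from $I$ and both conclusions of Lemma 7 hold. In that case $d(v,c_i)>R$ for all $i\in I$.

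So for some $i\notin I$, the event
$$\mathcal E:\qquad d(v,c_i)\le R\quad\text{and}\quad\prod_{j\le\sigma}|D_j(v)|\le n^{172}$$
has probability at least $\theta/(4k)$.

Put $a_{i,j}=2\,\mathbb E[\log_n|D_j(v)|\mid\mathcal E]$. These numbers sum to at most $C$. By Markov's inequality and Lemma 6, given $\mathcal E$, the list $D_j(v)$ is $(i,j,a_{i,j})$-good with probability at least $1/2$. Finally, $\mathrm{List}$ picks the pair $(\sigma,j)$ with probability $1/L^2$. ∎

Each center has total cost at most $C$ over all scales. We now use this to find one scale at which all the needed centers together cost at most $Ck/L$.

Call a pair $(I,\sigma)$ *admissible* if $1\le\sigma\le L$ and $\sigma\ge L(1-|I|/k)$.

**Lemma 9.** Let $(I,\sigma)$ be admissible, let $U\neq\emptyset$, and let $0<\theta\le1$. There are a set $J\subseteq[k]\setminus I$, a level $\sigma'\le\sigma$, and numbers $(e_i)_{i\in J}$ such that:

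1. $(I\cup J,\sigma')$ is admissible;
2. fewer than $\theta|U|$ vertices of $U$ are $\sigma'$-far from $I\cup J$;
3. $\sum_{i\in J}e_i\le Ck/L$;
4. for each $i\in J$, $\mathrm{List}(U)$ is $(i,\sigma',e_i)$-good with probability at least $\theta/(8kL^2)$.

*Proof.* Start with $J=\emptyset$ and $\sigma'=\sigma$. Repeatedly apply the first applicable rule.

- If at least $\theta|U|$ vertices of $U$ are $\sigma'$-far from $I\cup J$, apply Lemma 8 to $I\cup J$ and $\sigma'$. Add the resulting index $i$ to $J$ and record its numbers $a_{i,j}$.
- If $\sum_{i\in J}a_{i,\sigma'}>Ck/L$, decrease $\sigma'$ by one.
- Otherwise stop, and put $e_i=a_{i,\sigma'}$.

Suppose that at some moment there have been $q\ge1$ decreases. Each was caused by recorded numbers with sum greater than $Ck/L$, and different decreases concern different levels. Hence $qCk/L<C|J|$, and
$$\sigma'=\sigma-q>L\big(1-|I\cup J|/k\big)\ge0 .$$
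So the pair $(I\cup J,\sigma')$ remains admissible throughout.

The set $J$ grows at most $k$ times and $\sigma'$ stays positive, so the process stops. Properties 2–4 then hold by construction. ∎

### Proof of Theorem 2

Call a prefix $s_1,\dots,s_y$ *sound* if there is an admissible pair $(I,\sigma)$ with $|I|=y$ such that the prefix contains a $g_\sigma$-proxy for $c_i$ for every $i\in I$. The empty prefix is sound, with the pair $(\emptyset,L)$.

Consider a sound prefix. A vertex that is not $\sigma$-far from $I$ is within
$$(R+g_\sigma/2)+(R-g_\sigma)\le\rho$$
of the prefix. So every vertex of $U_y$ is $\sigma$-far from $I$. In particular, $U_y=\emptyset$ if $y=k$.

If $U_y\ne\emptyset$, apply Lemma 9 with $U=U_y$. All of $U_y$ is also $\sigma'$-far from $I$, so property 2 forces $J\ne\emptyset$.

Call the next $|J|$ steps of the trial a *round*. By properties 3 and 4, with conditional probability at least
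$$\Big(\frac\theta{8k^2L^2}\Big)^{|J|}n^{-Ck/L},$$
all these steps select the prefix length $y$ and together produce a $g_{\sigma'}$-proxy for each $c_i$ with $i\in J$.

When this happens, the longer prefix is sound, with the pair $(I\cup J,\sigma')$. By property 2, it satisfies $|U_{y+|J|}|<\theta|U_y|$.

The sets $J$ of successive rounds are disjoint. So if $r$ successful rounds always suffice to cover $V$, a trial succeeds with probability at least
$$(8k^2L^2)^{-k}\,\theta^k\,n^{-rCk/L}.$$

We use two choices of $\theta$.

- Take $r=\lceil\sqrt L\rceil$ and $\theta=n^{-1/r}$. After $r$ rounds, fewer than $\theta^rn=1$ vertices are uncovered. The success probability is $\Omega(n^{-k/r-rCk/L})$, and $k/r+rCk/L=O(k/\sqrt L)$.
- Take $\theta=1$. Each round adds an index, so $r=k$ rounds suffice. The success probability is $\Omega(n^{-Ck^2/L})$.

Since $L=\Theta(\log(1/\varepsilon))$, running $O(n^\kappa\log n)$ trials succeeds with high probability. ∎

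## 6. The reduction from Set Cover

As in [1], we start from Set Cover with a gap and use one extra center. The graph construction is new.

We first create the gap. The next lemma is a form of Lin's reduction [12], with hashing as in [13]. We include its short proof.

**Lemma 10.** Fix $k$ and $K$. A colorful k-Set Cover instance can be converted into a family $\mathcal A$ of at most $kN$ subsets of a universe $Q$, where $|Q|\le(|Z|\log N)^{O(1)}$, in time $N|Q|^{O(1)}$. A yes-instance gives a cover of size at most $k$. A no-instance gives no cover of size at most $K$.

*Proof.* Within each family, name the sets by distinct strings of $\lceil\log_2N\rceil$ bits. For a tuple $\phi$ of $K^2$ bit positions, let $\phi(a)\in\Sigma=\{0,1\}^{K^2}$ consist of the corresponding bits of the name of $a$.

Let $Q$ consist of all pairs $(\phi,F)$ with $F:\Sigma^k\to Z$. A set $a$ from the $i$-th family covers $(\phi,F)$ if $F(x)\in a$ for some $x\in\Sigma^k$ with $x_i=\phi(a)$.

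If $a_1,\dots,a_k$ is a solution, the choice $x=(\phi(a_1),\dots,\phi(a_k))$ shows that these sets cover every $(\phi,F)$.

Now take at most $K$ sets in a no-instance. Choose $\phi$ to distinguish any two of them that lie in the same family. For each $x$ and $i$, at most one chosen set $a$ from the $i$-th family has $\phi(a)=x_i$. The chosen sets matching $x$ therefore miss some element of $Z$; call it $F(x)$. Then $(\phi,F)$ is not covered. ∎

**Lemma 11.** Fix integers $t,\ell\ge1$ and put $R=(2^{t+1}-1)\ell$. Let $\mathcal A$ be a family of sets with union $Q$. In time $|\mathcal A|^t|Q|^{O(1)}$ one can build a connected graph with $O(|Q||\mathcal A|^t)$ vertices and edges, and with distinguished vertices $(w_q)_{q\in Q}$, such that:

(a) if $k-1$ sets cover $Q$, then $k$ centers cover the graph with radius $R$;

(b) for every vertex $f$, the set $\{q:d(f,w_q)<2R-\ell\}$ is covered by at most $t+1$ members of $\mathcal A$.

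*Proof.* Put $M=2R-\ell$. A *state* is a tuple
$$(q,a_1,\dots,a_t;\ h,x_1,\dots,x_t)$$
with $q\in Q$, $a_i\in\mathcal A$, and integer *heights* $0\le h\le M$ and $0\le x_i\le R-\ell$. We require, for all integers $j,x\ge1$:
$$\text{if at least $j$ of the $x_i$ are at least $x$, then }M-h\ge(2^j-1)(x+\ell).\tag{4}$$

A state represents the following function on $Q$:
$$\max\{h\mathbf 1_{\{q\}},\ x_1\mathbf 1_{a_1},\dots,x_t\mathbf 1_{a_t}\}.$$
The vertices of the graph are the distinct functions represented in this way.

Two distinct vertices are adjacent if they have states with the same $q,a_1,\dots,a_t$ whose corresponding heights differ by at most 1. Let $w_q=M\mathbf 1_{\{q\}}$.

The size and time bounds follow by listing the states and sorting their functions. Lowering heights preserves (4). So every vertex is connected to the zero function by a path of length at most its largest height.

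*Part (b).* Along an edge, the value at any fixed element changes by at most 1. Hence $d(f,w_q)<M$ implies $f(q)>0$. The support of $f$ lies in the union of $t$ sets and one further element, so $t+1$ sets cover it.

*Part (a).* As centers, take the zero function and the function $f_a=(R-\ell)\mathbf 1_a$ for each set $a$ of the cover. Each $f_a$ is a vertex: use $h=0$ and one slot of height $R-\ell$.

Consider any state. If $h\le R$, its vertex is within $R$ of the zero function. So suppose $h>R$.

Then some $x_i$ is less than $\ell$. Otherwise, (4) with $j=t$ and $x=\ell$ would give $M-h\ge(2^t-1)2\ell=R-\ell$, that is, $h\le R$. Say $x_1<\ell$.

Choose a set $a$ of the cover with $q\in a$. For each time $y=0,\dots,R$, modify the state as follows:

- replace $h$ by $h-y$;
- for $i\ge2$, replace $x_i$ by $\max(x_i-y,0)$;
- for $y\le\ell$, let the first slot hold $a_1$ at height $\max(x_1-y,0)$;
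- for $y\ge\ell$, let the first slot hold $a$ at height $y-\ell$.

At $y=\ell$ the first slot has height zero, so the two descriptions represent the same function.

We check (4) at time $y$. Take $j$ slots of height at least $x$. If the new slot holding $a$ is not among them, they all had height at least $x$ initially, and (4) is inherited.

Otherwise $y\ge x+\ell$. The other $j-1$ slots then initially had height at least $x+y\ge2x+\ell$. Applying (4) to the initial state, or just $h\le M$ if $j=1$, gives
$$M-(h-y)\ \ge\ (2^{j-1}-1)(2x+2\ell)+(x+\ell)\ =\ (2^j-1)(x+\ell).$$

So these states describe a walk of length at most $R$. At $y=R$, all the old slots have height zero. Since $q\in a$ and $h-R\le R-\ell$, the walk ends at $f_a$. ∎

### Proof of Theorem 3

Let $\beta$ be the algorithm's additive error, and let $n^{1-\eta}$ be its number of allowed outliers. With $R=(2^{t+1}-1)\ell$, the bound on $\alpha$ lets us fix $\ell$ so large that
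$$\alpha(R+1)+\beta+1<2R-\ell.$$

Take a colorful $(k-1)$-Set Cover instance with $|Z|\le N^\gamma$. Apply Lemma 10 with $K=(t+1)k$. If $\mathcal A$ does not cover $Q$, reject. Otherwise, build the graph of Lemma 11 and attach $N^t$ leaves to every $w_q$.

The resulting graph has at most $N^{t+O(\gamma)}$ vertices and edges. For small enough $\gamma$ and large $N$, we have $n^{1-\eta}<N^t$.

Run the approximation algorithm. Accept if every $w_q$ is at distance less than $2R-\ell$ from the returned centers.

In a yes-instance, $R^*\le R+1$. Each $w_q$ has a leaf that is not an outlier, so $w_q$ is within $\alpha(R+1)+\beta+1$ of a center. We therefore accept.

Conversely, suppose we accept. Replace any center that is an attached leaf by its neighbor, which does not increase its distance to any $w_q$. Lemma 11(b) now gives a cover of size at most $K$. So the input is a yes-instance.

The total time is $N^{te+O(\gamma)}$. Letting $\gamma\to0$ gives $\mathsf s(k-1)\le te$. ∎

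## 7. Proof of Theorem 4

The lower bounds follow from Theorem 3 with $t=1$, $t=2$ and $t=\lceil\log_2(1/\varepsilon)\rceil$, respectively. For the upper bounds, we turn our algorithms into reductions to Set Cover.

Fix an integer $K$ and a number $e>\mathsf s(K)$. Choose $0<\gamma\le1/k$ so that colorful K-Set Cover with universe size at most $N^\gamma$ can be solved in time $O(N^e)$. A solution can then be found in time $\tilde O(N^e)$ by repeatedly halving the families.

**Sampling.** We use standard element sampling, as in [14]. Let $W$ be the set obtained from $\lfloor n^\gamma\rfloor$ independent uniform draws from $V$.

There are $O(n^{k+1})$ choices of at most $k$ centers and a radius. By a union bound, with high probability every choice that covers $W$ leaves at most $n^{1-\gamma/2}$ vertices uncovered. So it suffices to cover $W$.

**List systems.** A *list system* consists of at most $k$ lists, each with at most $n$ entries. An entry is a vertex or a pair of vertices. Choosing one entry from each list must give at most $k$ vertices in total.

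In time $\tilde O(n^3)$ we produce $\tilde O(n)$ list systems. In each system, the product of the list sizes is $\tilde O(n^{\mu k})$. When $R\ge R^*$, with high probability some system has a choice covering $W$ within the target radius. There are three cases.

- *Ratio 1, with $\mu=1$.* Use $k$ copies of $V$.

- *Ratio 5/3, with $\mu=1/2$.* The argument of Section 3 remains valid when only vertices of $W$ need to be covered. Enumerate the values $b_i$ and the iteration $u$ in which step 2(b) occurs, with $u=0$ if it never does. Also enumerate the vertices $w_i\in W$ with $|H(w_i)|\le\Lambda b_i$ used in step 2(a). There are $\tilde O(|W|^k)\le\tilde O(n)$ possibilities.

  For each possibility, use the list of all pairs $\{c,\pi(c)\}$ for each $i<u$, the list $S_{b_i}$ for each other $i\le h$, and the list $H(w_i)$ for each $u<i\le p$. By (1), the product of the sizes is $\tilde O(n^{k/2})$.

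- *Ratio $2-\varepsilon$, with $\mu=C/L$.* As before, we may assume $g_0\ge1$. Apply Lemma 9 with $(I,\sigma)=(\emptyset,L)$, $U=W$ and $\theta=1/|W|$. No vertex of $W$ is $\sigma'$-far from the resulting set $J$. So $g_{\sigma'}$-proxies for the centers indexed by $J$ cover $W$.

  With probability at least $(8kL^2|W|)^{-k}=\Omega(1/n)$, a sequence of $|J|$ independent copies of $\mathrm{List}(W)$ supplies these proxies and has size product at most $n^{Ck/L}$. Draw $O(n\log n)$ sequences of each length up to $k$, and discard those whose size product is larger.

**Solving a system.** Distribute the lists among $K$ groups, always adding the next list to the group with the smallest size product. Just before an addition, that product is at most the $K$-th root of the total product. Hence every group ends with size product at most
$$N=\tilde O(n^{\mu k/K+1}),$$
where we take $N\ge n$.

Each choice of entries within a group covers a subset of $W$. These subsets form a colorful K-Set Cover instance with universe size $|W|\le N^\gamma$.

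Building and solving all the instances takes time $\tilde O(n^3+n^2N^e)$. Since $n\le m+1$,
$$\mathsf e(k,\alpha)\le\mu k\,\frac eK+e+3 .$$

Divide by $k$ and let $k\to\infty$. Then let $e\downarrow\mathsf s(K)$ and take the infimum over $K$. This gives $\mathsf r(\alpha)\le\mu\lambda$ in each of the three cases. As $\mathsf r$ is nonincreasing in $\alpha$, the theorem follows. ∎
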